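\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=black!75!red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\cA{{\mathcal A}}
\DeclareMathOperator{\id}{id}

\title{Non-commutative branched covers by induction on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

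\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of Chirvasitu's theorem that (a) the section algebra of a continuous unital subhomogeneous $C^*$ bundle over a compact metrizable space $X$ has a finite-index expectation onto $C(X)$, and (b) from rank $3$ onward the index cannot always be made equal to the rank. The expectation is built by splitting the unit with one local projection and inducting on the rank $r$, with no selection theorem. The argument works over any hereditarily paracompact base and gives the bound $2^{r-1}$, which is best possible for every $r$.
\end{abstract}

\noindent{\em Key words: $C^*$ bundle; branched cover; corner; expectation; finite index; partition of unity; subhomogeneous}

\tableofcontents

\section*{Introduction}

The objects studied below are {\it continuous}, or {\it (F)}, {\it $C^*$ bundles} \cite[\S 1]{dg}. These are continuous open surjections $\cA\xrightarrow{\pi}X$ such that
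\begin{itemize}
\item each {\it fiber} $\cA_x:=\pi^{-1}(x)$ is a $C^*$-algebra;
\item the norm and the algebraic operations are continuous;
\item a net $(a_\lambda)$ tends to $0_x$ whenever $\pi(a_\lambda)\to x$ and $\|a_\lambda\|\to 0$.
\end{itemize}
A bundle is {\it unital} if its fibers are non-zero unital algebras and $x\mapsto 1_x$ is continuous. The bounded continuous functions $C_b(X)$ then embed in the $C^*$-algebra $\Gamma_b(\cA)$ of bounded continuous sections. The subscripts are omitted for compact $X$.

Pavlov and Troitsky \cite[Definition 1.2]{pt} call a unital $C^*$ inclusion a {\it non-commutative branched cover} when it has an expectation of finite index. The relevant terms are as follows.
\begin{itemize}
\item An {\it expectation} is a norm-one linear projection $E$ onto the subalgebra. It has {\it finite index} \cite{fk} if
  \[
    K(E):=\inf\{K\ge 1\ |\ K\cdot E-\id\text{ is a positive map}\}<\infty.
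  \]
\item The {\it rank} of $M_{n_1}\times\cdots\times M_{n_k}$ is $\sum_i n_i$. Equivalently, it is the largest size of a family of mutually orthogonal non-zero projections.
\item A bundle is {\it subhomogeneous} if its fibers have bounded finite dimension. Its {\it rank} $r(\cA)$ is then the largest rank of a fiber.
\end{itemize}
Blanchard and Gogi\'c showed that $K(E)\ge r(\cA)$ for expectations $\Gamma(\cA)\to C(X)$ \cite[Theorem 1.4]{bg}, and raised the following \cite[Problem 3.11]{bg}.

\begin{question}\label{qu:bg}
For a unital subhomogeneous (F) $C^*$ bundle $\cA$ over a compact Hausdorff space $X$, is there an expectation $\Gamma(\cA)\xrightarrow{E}C(X)$ with $K(E)<\infty$? Is there one with $K(E)=r(\cA)$?
\end{question}

Chirvasitu's theorem \cite[Theorem A]{c1} says that for metrizable $X$ the first answer is yes, while the second is in general no once $r(\cA)\ge 3$. We reprove both statements in a sharper form. A Hausdorff space is {\it hereditarily paracompact} if all of its open subsets are paracompact. Every metrizable space qualifies, by Stone's theorem \cite[\S 5.1]{eng}.

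\begin{theoremN}\label{thn:main}
\leavevmode
\begin{enumerate}[(1),wide]
\item Every unital subhomogeneous (F) $C^*$ bundle $\cA$ over a hereditarily paracompact space $X$ has an expectation $\Gamma_b(\cA)\xrightarrow{E}C_b(X)$ with
  \[
    K(E)\le 2^{r(\cA)-1}.
  \]
\item For each $n\ge 1$ there is such a bundle of rank $n$, over a compact metrizable space, all of whose expectations have $K(E)\ge 2^{n-1}$. For $n\ge 3$, therefore, none has $K(E)=r(\cA)$.
\end{enumerate}
\end{theoremN}

The existence proof in \cite[\S 2]{c1} extends whole fibers to local homogeneous subbundles, and uses the resulting germs of embeddings to build convex sets of faithful states recursively. It then checks lower semicontinuity and applies Horvath's version \cite[Theorem 3.4]{horv} of Michael's selection theorem, for which it needs $\Gamma(\cA)$ to be separable. A second route, through Hilbert renormings of subhomogeneous Banach bundles, is in \cite{c3}. It applies the same selection theorem to recursively defined sets of ellipsoids. Neither argument states an explicit constant.

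The proof below needs none of this apparatus. Near a point whose fiber is not $\bC$, a single projection cuts the bundle into two corners of smaller rank, and we average the two solutions given by induction. A partition of unity glues these averages. At the remaining points the fiber has only one state, and continuity is automatic.

Some of the ingredients have precedents. That one-dimensional fibers are harmless underlies the rank-$2$ case \cite[Proposition 3.7]{bg}, as noted in \cite[\S 2]{c1}. Local averages glued by partitions of unity appear in the commutative construction of \cite[Theorem 4.3]{pt}. That construction climbs the strata of the base instead of passing to corners, and \cite{c2} explains why it does not work as claimed. The bundles used for part (2) are taken from \cite{c2}, where they serve a different purpose (Remark \ref{re:hyper}). The separate result \cite[Theorem B]{c1} on homogeneous Banach bundles is not treated here.

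\section{Uniformly faithful fields of states}\label{se:states}

It is convenient to work on the total space.

\begin{definition*}
\end{definition*}
\vspace{-2\baselineskip}

A {\it field of states} on a unital $C^*$ bundle is a continuous function $\cA\xrightarrow{\varphi}\bC$ whose restriction to each fiber is a state.

\begin{theorem}\label{th:states}
A unital (F) $C^*$ bundle $\cA$ of rank at most $n$ over a hereditarily paracompact space $X$ has a field of states $\varphi$ with
\begin{equation}\label{eq:faithful}
  \varphi(a)\ge 2^{1-n}\|a\|
  \quad\text{for all positive }a\in\cA.
\end{equation}
\end{theorem}

This yields Theorem \ref{thn:main}(1) at once.

\begin{corollary}\label{cor:exp}
For such a bundle, $E(s):=\varphi\circ s$ is an expectation $\Gamma_b(\cA)\to C_b(X)$ with $K(E)\le 2^{n-1}$.
\end{corollary}
\begin{proof}
States are unital and contractive, so $E$ is a linear contraction fixing $C_b(X)$. For $s\ge 0$ and $x\in X$, \eqref{eq:faithful} gives
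\[
  2^{n-1}E(s)(x)\,1_x\ \ge\ \|s(x)\|\,1_x\ \ge\ s(x).\qedhere
\]
\end{proof}

The proof of Theorem \ref{th:states} quotes two basic facts about Banach bundles:
\begin{itemize}
\item over a paracompact Hausdorff base, every element of the total space lies on a continuous section (\cite[Appendix C]{fd}, \cite[Theorem 3.2]{gierz});
\item a uniform limit of continuous sections is continuous \cite[\S II.13]{fd}.
\end{itemize}
They enter only through the usual functional-calculus lifting of a projection, recalled next. For a section $p$ and $a\in\cA_y$ we abbreviate $p(y)\,a\,p(y)$ to $pap$.

\begin{lemma}\label{le:split}
Let $\cA$ be a unital (F) $C^*$ bundle of rank at most $n$ over a paracompact Hausdorff space, and suppose $\cA_x\ne\bC 1_x$. Over some open $W\ni x$ there are continuous, nowhere-zero, projection-valued sections $p$ and $q$ with $p+q=1$. The corners $p\cA p$ and $q\cA q$ are unital (F) $C^*$ bundles over $W$ of rank at most $n-1$.
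\end{lemma}
\begin{proof}
The finite-dimensional algebra $\cA_x$ contains a projection $e\ne 0,1$. Take a continuous section $s$ through $e$. Replacing it with $(s+s^*)/2$, assume it self-adjoint. On the open neighborhood $W$ of $x$ where $\|s^2-s\|<1/8$, the spectra of the values of $s$ lie in the compact set
\[
  T:=\{t\in\bR\ |\ |t^2-t|\le 1/8\}\not\ni 1/2.
\]
The indicator function $\chi$ of $(1/2,\infty)$ is a uniform limit of polynomials on $T$. Hence $p:=\chi(s)$ and $q:=1-p$ are continuous projection-valued sections over $W$, and $p(x)=e$. The functions $\|p\|$ and $\|q\|$ are continuous, $\{0,1\}$-valued, and equal to $1$ at $x$. After shrinking $W$, they equal $1$ throughout.

Give $p\cA p\subseteq\cA|_W$ the subspace topology and the unit $p$. Its projection to $W$ is open, because an open $O\subseteq p\cA p$ has the same image in $W$ as the open set $\{a\in\cA|_W\ |\ pap\in O\}$. The other bundle axioms are inherited from $\cA$. Finally, any orthogonal family of non-zero projections in the fiber of $p\cA p$ at $y$ can be enlarged in $\cA_y$ by adjoining $q(y)$. So $r(p\cA p)\le n-1$, and the same applies to $q\cA q$.
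\end{proof}

\begin{proof}[Proof of Theorem \ref{th:states}]
We induct on $n$, for all bundles and bases at once. Set
\[
  V:=\{x\in X\ |\ \cA_x\ne\bC 1_x\}.
\]
If $n=1$ then $V$ is empty and only step (III) is needed; this starts the induction.

\begin{enumerate}[(I),wide]
\item {\bf Near a point of $V$.} Take $W$, $p$ and $q$ as in Lemma \ref{le:split}. Note that $W\subseteq V$, so $V$ is open. Since $W$ is hereditarily paracompact, the induction hypothesis provides fields of states $\varphi_p$ on $p\cA p$ and $\varphi_q$ on $q\cA q$ satisfying \eqref{eq:faithful} with constant $2^{2-n}$. Then
  \[
    \varphi_W(a):=\tfrac12\,\varphi_p(pap)+\tfrac12\,\varphi_q(qaq)
  \]
  is a field of states on $\cA|_W$. For $a\ge 0$ the triangle inequality and the $C^*$ identity give
  \[
    \|a\|=\big\|a^{1/2}pa^{1/2}+a^{1/2}qa^{1/2}\big\|
    \le\|pa^{1/2}\|^2+\|qa^{1/2}\|^2
    =\|pap\|+\|qaq\|.
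  \]
  Consequently
  \[
    \varphi_W(a)\ge\tfrac12\cdot 2^{2-n}\big(\|pap\|+\|qaq\|\big)\ge 2^{1-n}\|a\|.
  \]

\item {\bf Over all of $V$.} The sets $W$ cover the paracompact space $V$. Choose a locally finite partition of unity $(h_i)$ on $V$, with each $h_i$ supported in one such set $W_i$, and put
  \[
    \varphi:=\sum_i(h_i\circ\pi)\,\varphi_{W_i}\quad\text{on }\cA|_V.
  \]
  This function is continuous. On each fiber it is a convex combination of states satisfying \eqref{eq:faithful}, and hence is itself such a state.

\item {\bf Across $X\setminus V$.} For $x\notin V$ put $\varphi(c1_x):=c$, which satisfies \eqref{eq:faithful}. Now $\varphi$ is a state on every fiber, and is continuous on the open set $\cA|_V$. It remains to check continuity at $c1_x$ for $x\notin V$. States being unital and contractive,
  \[
    |\varphi(b)-c|=\big|\varphi(b-c1_{\pi(b)})\big|\le\big\|b-c1_{\pi(b)}\big\|
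    \quad\text{for all }b\in\cA.
  \]
  The right-hand side is continuous in $b$ and vanishes at $b=c1_x$, so $\varphi$ is continuous there.\qedhere
\end{enumerate}
\end{proof}

\begin{remarks}
\leavevmode
\begin{enumerate}[(1),wide]
\item The argument never compares the algebraic structure of different fibers, so it does not matter how one fiber embeds in its neighbors. The behavior of $h_i$ near the boundary of $V$ is also irrelevant, since step (III) applies to an arbitrary choice of states.

\item The hypothesis on $X$ serves to make the open sets met during the induction paracompact. It cannot be replaced by compactness: \cite[Theorem A]{c2} gives commutative rank-$3$ bundles over compact Hausdorff spaces with no finite-index expectation.
\end{enumerate}
\end{remarks}

\section{Sharpness of the index bound}\label{se:sharp}

The factor $1/2$ lost at each step of the induction is already unavoidable for commutative fibers. We use the standard construction of bundles from sections (\cite[\S II.13.18]{fd}, \cite[\S 1]{dg}). Given $C^*$-algebras $\cA_x$, $x\in X$, and a $*$-algebra of sections $s$ that have continuous norm functions $x\mapsto\|s(x)\|$ and whose values fill every $\cA_x$, there is a unique (F) $C^*$ bundle topology making those sections continuous.

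\begin{example}\label{ex:hyper}
Fix $n\ge 1$ and let
\[
  X:=\{F\subseteq[0,1]\ |\ 1\le|F|\le n\}
\]
carry the Hausdorff metric. It is compact, being a continuous image of $[0,1]^n$. Set
\[
  \cA_F:=C(F)\cong\bC^{|F|}
  \quad\text{and}\quad
  s_f(F):=f|_F\quad\text{for }f\in C([0,1]).
\]
The $s_f$ form a unital $*$-algebra of sections filling every fiber, and $\|s_f(F)\|=\max_F|f|$ is continuous in $F$. They therefore define a unital (F) $C^*$ bundle $\cA$ of rank $n$ over $X$.
\end{example}

Since $2^{n-1}>n$ for $n\ge 3$, the next result completes the proof of Theorem \ref{thn:main}.

\begin{proposition}\label{pr:sharp}
Every expectation $\Gamma(\cA)\xrightarrow{E}C(X)$ for the bundle of Example \ref{ex:hyper} has $K(E)\ge 2^{n-1}$.
\end{proposition}
\begin{proof}
Suppose $K\cdot E-\id$ is positive. As $E$ is unital and contractive, the formula
\[
  \int f\,\mathrm{d}\mu_F:=E(s_f)(F)
\]
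defines probability measures $\mu_F$ on $[0,1]$ that depend weak$^*$-continuously on $F$. We show by downward induction on $|F|$ that
\begin{equation}\label{eq:atoms}
  \mu_F(\{t\})\ge\frac{2^{\,n-|F|}}{K}
  \quad\text{for all }t\in F.
\end{equation}
For $f\ge 0$, evaluating $K\cdot E(s_f)\ge s_f$ at $F$ and then at $t\in F$ gives $K\int f\,\mathrm{d}\mu_F\ge f(t)$. Thus $K\mu_F\ge\delta_t$, which settles the case $|F|=n$.

If $|F|<n$, choose points $t_j\notin F$ converging to $t$. The sets $F_j:=F\cup\{t_j\}$ converge to $F$, and by induction
\[
  \mu_{F_j}\ge\frac{2^{\,n-|F|-1}}{K}\,\big(\delta_t+\delta_{t_j}\big).
\]
Passing to the weak$^*$ limit proves \eqref{eq:atoms} for $F$. When $F$ is a singleton, \eqref{eq:atoms} forces $1\ge 2^{n-1}/K$.
\end{proof}

\begin{remark}\label{re:hyper}
Example \ref{ex:hyper} is the bundle of the incidence correspondence $\{(t,F)\ |\ t\in F\}\to X$. Such correspondences are used in \cite{c2}, with suitable non-metrizable spaces in place of $[0,1]$, to rule out expectations altogether. The selection-theoretic argument recalled there already features the weights $(\frac12,\frac14,\frac14)$ on three-point sets. The original rank-$3$ counterexample in \cite[\S 2]{c1} also rests on a constraint imposed by colliding fibers: it glues two inequivalent embeddings $\bC^2\to M_3$ at a point of an interval.
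\end{remark}

\end{document}
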